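\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Aperiodic Transverse Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every flow transverse to a fibration of a closed hyperbolic three-manifold has a closed orbit. We study how far this extends to taut foliations. We prove that a minimal foliation forces closed orbits if and only if it has no holonomy. Every other minimal foliation is transverse to a flow with no closed orbits, and this flow is smooth if the foliation is. The proof embeds Kuperberg's plug transversely to the foliation. We then treat all taut foliations up to blow-up, and prove that the only obstruction to an aperiodic transverse flow is a bundle of monkey saddles.
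\end{abstract}

\section{Introduction}

A taut foliation $\F$ of a closed hyperbolic three-manifold $M$ has a universal circle \cite{CD}, on which Calegari \cite{Cal06} built a pair of invariant laminations resembling those of a pseudo-Anosov flow. When $\F$ is almost transverse to a pseudo-Anosov flow $\psi$, Landry, Minsky, and Taylor \cite{LMT} showed that the boundary of the orbit space of $\psi$ is a universal circle for $\F$. Broudy \cite{Bro} then showed that, under natural hypotheses, Calegari's laminations recover almost all of the stable and unstable leaves of $\psi$.

These results suggest that a foliation dictates much of the dynamics transverse to it, as a fibration does. By Nielsen--Thurston theory, every flow transverse to a fibration of $M$ has infinitely many closed orbits, which it inherits from the pseudo-Anosov flow. Say that $\F$ \textit{forces closed orbits} if every flow transverse to $\F$ has a closed orbit. Buckminster and Rosevear \cite[Question 1]{BR} recently asked which foliations do so. They point out the case of fibrations and go on to consider finite depth foliations.

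The classical example in the other direction is the weak stable foliation of an Anosov flow, which is transverse to the strong unstable foliation. That example relies on a rigid structure. The flexible way to destroy closed orbits is to insert the plugs of Wilson \cite{Wil}, Schweitzer \cite{Schwe}, or Kuperberg \cite{Kup}. However, these plugs are normally placed in a ball, and by Novikov's theorem an orbit transverse to a taut foliation can not be trapped in a ball.

The aim of this paper is to show that plugs can nevertheless be made transverse to a foliation, and to determine how much forcing survives. Throughout, manifolds are oriented and foliations are co-oriented and of class $C^k$, where $0\le k\le\infty$. When $k=0$, flows are continuous and transversality is topological. Our first theorem answers the question for minimal foliations, those in which every leaf is dense.

\begin{thm}\label{minimal}
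Let $\F$ be a minimal foliation of class $C^k$ on a closed hyperbolic three-manifold. If $\F$ has no holonomy, then $\F$ forces closed orbits. Otherwise, $\F$ is transverse to a flow of class $C^k$ with no closed orbits.
\end{thm}

A minimal foliation without holonomy carries an invariant transverse measure, so it can occur only when $b_1(M)>0$. Hence no minimal foliation of a hyperbolic rational homology sphere forces closed orbits. In contrast, Zung \cite{Zun} showed that $C^2$ foliations without invariant measures also have transverse Reeb flows, and these always have closed orbits.

Theorem \ref{minimal} follows from a criterion valid in any closed three-manifold. See Section \ref{sec:holonomy} for the definition of a resilient leaf.

\begin{thm}\label{resilient}
Let $\F$ be a foliation of class $C^k$ on a closed three-manifold. Suppose there is a transverse flow of class $C^k$ all of whose orbits meet resilient leaves. Then $\F$ is transverse to a flow of class $C^k$ with no closed orbits.
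\end{thm}

The idea is to lay the plug along a loop in a leaf with attracting holonomy. Below the attractor, a closed positive transversal can follow the loop in one direction, and above it one can follow the loop in the other. This is exactly the mirror symmetry of Wilson's plug. A resilient leaf supplies the additional holonomy needed for Kuperberg's self-insertions.

As a consequence, compact leaves do not force closed orbits, and even the forcing for fibrations is unstable.

\begin{cor}\label{fibration}
Every fibration of a closed hyperbolic three-manifold over the circle is a $C^\infty$ limit of smooth taut foliations that have compact leaves and are transverse to smooth flows with no closed orbits.
\end{cor}

Finally, we consider arbitrary taut foliations. Corollary \ref{fibration} shows that forcing can be lost by blowing up a leaf, so we ask when it survives every blow-up. A \textit{saddle bundle} is a saturated ideal polygon bundle over the circle, with at least four sides, whose interior is fibered by planar leaves (Definition \ref{def:bundle}). These are the bundles of monkey saddles that fill the complement of the stable lamination of a pseudo-Anosov flow. They are noncompact versions of the stacks of chairs used in \cite[Section 5]{Bro}.

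\begin{thm}\label{classification}
Let $\F$ be a taut $C^0$ foliation of a closed hyperbolic three-manifold. If $\F$ contains a saddle bundle, then $\F$ and all of its blow-ups force closed orbits. Otherwise, some blow-up of $\F$ along finitely many leaves is transverse to a flow with no closed orbits.
\end{thm}

This is a classification only up to blow-up. We do not determine which non-minimal foliations force closed orbits as they stand, and the flows we construct do not preserve volume.

\subsection*{Outline}
Section \ref{sec:prelim} collects background on transverse flows, holonomy, and open saturated sets. In Section \ref{sec:main} we build the transverse plugs and prove Theorems \ref{minimal} and \ref{resilient} and Corollary \ref{fibration}. Theorem \ref{classification} is proved in Section \ref{sec:saddle}. In Section \ref{sec:sharp} we show that the hypotheses can not be dropped.

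\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations and Transverse Flows}
Let $\F$ be a foliation of a closed connected three-manifold $M$. By a \textit{transverse flow} of class $C^k$ we mean an oriented one-dimensional foliation $Y$ such that $(\F,Y)$ is locally $C^k$-equivalent to the horizontal planes and upward vertical lines in $\R^3$. Such a $Y$ always exists \cite{HH}, and can be parametrized as a flow. When $k=\infty$, it is given by a smooth vector field positively transverse to $\F$. All maps and coordinates below have class $C^k$.

A \textit{box} is a local embedding $P\times I\to M$, where $P$ is a closed disc and $I$ a compact interval, which sends each \textit{plaque} $P\times\{y\}$ into a leaf and each segment $\{x\}\times I$ positively into an orbit. We call $y$ the \textit{height}. Every closed disc in a leaf is a plaque of a thin embedded box.

Suppose $\F$ is taut and $M$ is hyperbolic. By Novikov's theorem, leaves are $\pi_1$-injective, and a transversal in the universal cover $\widetilde M$ meets each leaf at most once. No leaf is a sphere or a torus. So a leaf with abelian fundamental group is a plane or an annulus.

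\subsection{Holonomy and Resilient Leaves}\label{sec:holonomy}
We use the following version of a standard notion, in which the loop is required to be simple.

\begin{defn}
A leaf $L$ is \textit{resilient} if it contains a simple closed curve whose holonomy $h$, on a one-sided transversal $[0,\delta]$, satisfies $h(y)<y$ for all $y>0$, and $L$ meets $(0,\delta]$.
\end{defn}

A resilient leaf accumulates on itself. Hence any box around a disc in $L$ contains infinitely many plaques of $L$.

\begin{lem}\label{findresilient}
Let $h$ be the holonomy of a loop $\alpha$ in a leaf, defined on a subinterval of a transversal. Let $X$ be a closed subset of the transversal, preserved by $h^{\pm1}$ where they are defined, such that the leaf through any point of $X$ contains a dense subset of $X$. Suppose that $h$ has a fixed point and moves a point of $X$.

Then some leaf $L$ through $X$ has a loop whose holonomy contracts a one-sided transversal meeting $L$. This leaf is resilient if it is an annulus, or if $\alpha$ is simple and the transversal is short.
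\end{lem}

\begin{proof}
Suppose $h$ moves $x\in X$, and let $p$ be a fixed point with no other fixed point between it and $x$. After possibly inverting $h$, we have $h^n(x)\to p$, so $p\in X$. The leaf $L$ through $p$ contains points arbitrarily close to $h(x)$, so it meets the interval between $p$ and $x$. The required loop is the lift of $\alpha$ through $p$.

This lift is simple if $\alpha$ is simple and the transversal is short. If $L$ is an annulus, the lift is a power of the core. Then the core, suitably oriented, also has contracting holonomy on that side.
\end{proof}

We also need the following theorem of Sacksteder, which holds for $C^0$ foliations.

\begin{thm}[{\cite{Sac}, \cite[Chapter X]{HH}}]\label{sacksteder}
Let $Z$ be a minimal set of $\F$. Suppose the holonomy of every loop in a leaf of $Z$ fixes all points of $Z$ near its base point. Then $Z$ is the support of an invariant transverse measure.
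\end{thm}

\subsection{Open Saturated Sets and Blow-ups}
Let $V$ be a connected open union of leaves. Its metric completion $\hat V$ is a manifold whose boundary consists of finitely many leaves. Each boundary leaf is \textit{negative} or \textit{positive}, according to whether transverse flows enter or exit there. Given a transverse flow $Y$, Dippolito's octopus decomposition \cite{Dip} writes $\hat V$ as the union of a compact \textit{nucleus} and finitely many \textit{arms}. Each arm is a product of a noncompact surface with an interval, and its interval fibers are segments of $Y$ running from the negative boundary to the positive boundary.

Given a leaf $L$ and an action of $\pi_1(L)$ on $[0,1]$, the \textit{blow-up} of $\F$ along $L$ replaces $L$ by the corresponding foliated bundle $L\times[0,1]$. This can be done along the orbits of a given transverse flow \cite{Dip}. The flow is then transverse to the blow-up, and each orbit that met $L$ now crosses $L\times[0,1]$.

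\section{Main Results}\label{sec:main}

In this section $M$ is any closed three-manifold. We first find a region of $M$ shaped like Kuperberg's plug. We then put the plug inside it.

\subsection{Frames}

\begin{defn}\label{def:frame}
A \textit{frame} is a box $P\times I\to M$, together with disjoint arcs $a,a',b_1,b_2,c_1,c_2\subset\partial P$ and disjoint compact intervals $J_1<J_0<J_2$ in the interior of $I$, such that:
\begin{enumerate}
\item $b_1,b_2$ lie in one component of $\partial P\setminus(a\cup a')$, and $c_1,c_2$ lie in the other;
\item the box is injective, except that it glues $a'\times I$ to $a\times J_0$ and $b_i\times I$ to $c_i\times J_i$, for $i=1,2$.
\end{enumerate}
\end{defn}

Each gluing is the product of a map of arcs with an increasing map $\gamma_i\colon I\to J_i$. Thus a frame is a thickened annulus with attracting holonomy $\gamma_0$, together with two fingers. The fingers leave the annulus on one side and return on the other, one below the attractor and one above it.

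\begin{prop}\label{frames}
Let $Y$ be a transverse flow and let $D$ be a closed disc in a resilient leaf $L$. Let $\Sigma$ be a finite disjoint union of closed discs in leaves, disjoint from $D$. Then there is a frame disjoint from $\Sigma$, with a plaque in $L$, and a closed disc $D'$ in the interior of $P$, such that every orbit meeting $D$ contains a segment $\{x\}\times I$ with $x\in D'$.
\end{prop}

\begin{proof}
\textit{Step 1: a box with three returns.}
Choose an annulus $\mathcal A\subset L\setminus\Sigma$ containing $D$ in its interior, with core isotopic to the curve that makes $L$ resilient. Following $Y$ a short way to the contracting side gives an embedded collar of $\mathcal A$, disjoint from $\Sigma$, whose leaves spiral toward $\mathcal A$. We parametrize the part near $\mathcal A$ by
$$[-1,1]\times[0,\infty)\times(0,\delta],\qquad (s,t+1,y)\sim(s,t,h(y)),$$
where $y$ is constant along leaves and $(s,t)$ is constant along orbits.

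The leaf $L$ contains a half strip $R=[-1,1]\times[0,\infty)\times\{y_0\}$ with $y_0<\delta$. This strip is closed in $L$ and disjoint from $\mathcal A$. Join $\mathcal A$ to $R$ by an arc in $L\setminus\Sigma$ whose interior misses both. After discarding an initial part of $R$, thicken this arc to a band $E\subset L\setminus\Sigma$ which meets $\mathcal A\cup R$ only in its two ends. One end is an arc of $\partial\mathcal A$, and the other is the end $e$ of $R$.

Let $I$ be a small interval around $y_0$ with $h(I)\cap I=\emptyset$, so that $R\times I$ is embedded. The compact band $E$ meets the collar in finitely many plaques. So if $I$ is small enough, $E$ meets $R\times I$ only in $e$. Take a thin embedded box over $E$, on the side of the collar, which misses $\Sigma$ and meets $R\times I$ only over the ends of $E$. Let $g$ be the holonomy along $E$, so that $g(0)=y_0$.

For large $n$, the part of this thin box with heights in $h^n(I)$ is attached at one end to the side of $R\times I$, at its $n$th turn. At the other end it is attached to $e\times gh^n(I)$. The intervals $gh^n(I)$ are disjoint and converge monotonically to $y_0$. Choose three large values of $n$, and attach the three corresponding bands to a long initial part of $R$. We obtain a disc $C$, disjoint arcs $e,e_1,e_2,e_3$ in this cyclic order on $\partial C$, and a box $C\times I\to M$. This box is injective, except that it glues $e_j\times I$ to $e\times I_j$. Here $I_1,I_2,I_3$ are disjoint intervals in the interior of $I$, and $I_2$ lies between $I_1$ and $I_3$.

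The plaque $C\times\{y_0\}$ lies in $L$. Let $D'\subset C$ be a lift of $D$ to one turn of $R$. Every orbit meeting $D$ crosses the collar, and hence crosses $D'\times I$.

\textit{Step 2: routing the fingers.}
Choose a band $B\subset C$ from the middle of $e$ to the corresponding subarc of $e_2$, containing $D'$ in its interior. Call its ends $a$ and $a'$, and put $J_0=I_2$. The band separates $e_1$ from $e_3$. Call the side containing $e_1$ the \textit{inner} side. Since leaves are oriented, the two sides of $B$ match up under the gluing of $a'$ to $a$.

Draw two disjoint bands from the outer side of $B$ to $e_3$, ending at subarcs that correspond to subarcs of $e$ on the inner side of $B$. Follow them through the gluing. They re-enter $C\times I$ on the inner side, at heights $I_3$. End the one nearer to $B$ on the inner edge of $B$. Continue the other, disjointly, to $e_1$, again aiming for a subarc of $e$ on the inner side. It re-enters at an interval of heights contained in $I_1$, and we end it on another arc of the inner edge of $B$.

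Let $P$ be the union of $B$ with these two extended bands. The pieces of full height are disjoint and lie in $B$ or on its outer side. On the inner side, the pieces at heights $I_3$ are disjoint from each other, and the last piece lies at heights in $I_1$. So the resulting box $P\times I\to M$ is injective, apart from the gluings in Definition \ref{def:frame}. The two fingers land at intervals of heights on opposite sides of $J_0$, which we name $J_1$ and $J_2$ in increasing order.
\end{proof}

\subsection{Transverse Wilson Plugs}\label{sec:wilson}
Fix a frame. Let $\hat P$ be either $P$ itself, or $P$ with a half disc attached along each $b_i$. Choose coordinates $(r,\theta)\in[1,3]\times[0,1]$ on $\hat P$ such that $a=\{\theta=0\}$, $a'=\{\theta=1\}$, the gluing of $a'$ to $a$ preserves $r$, and $c_1,c_2\subset\{r=1\}$. Let
$$N=(\hat P\times I)\big/\,(r,1,y)\sim(r,0,\gamma_0(y)).$$
This is foliated by the plaques, and it projects along vertical segments to the annulus $A=[1,3]\times\R/\Z$.

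We define two zones in $N$. Put $\epsilon=1/10$. Choose $y'<y''$ in the interior of $I$, below $J_1$. Choose an increasing coordinate
$$H_1\colon[y',\gamma_0(y'')]\to[-\epsilon,1+\epsilon]$$
which maps $[y',y'']$ onto $[-\epsilon,\epsilon]$ and satisfies $H_1\circ\gamma_0=H_1+1$ on $[y',y'']$. The function $z=H_1(y)+\theta-1$ is compatible with the gluing. It identifies the zone $Z_1=\{|z|\le\epsilon\}$ with $A\times[-\epsilon,\epsilon]$. In $Z_1$ the leaves are locally the level sets of $z-\theta$.

Similarly, choose $y'<y''$ above $J_2$, and an increasing coordinate $H_2\colon[\gamma_0(y'),y'']\to[-\epsilon,1+\epsilon]$ which maps $[y',y'']$ onto $[1-\epsilon,1+\epsilon]$ and satisfies $H_2\circ\gamma_0=H_2-1$ there. Then $z=H_2(y)-\theta$ defines a zone $Z_2\cong A\times[-\epsilon,\epsilon]$ lying above $Z_1$. In $Z_2$ the leaves are locally the level sets of $z+\theta$.

We may take $H_i(J_i)$ to be any compact interval in $(\epsilon,1-\epsilon)$. Let $W\subset N$ be the union of the vertical segments from the bottom of $Z_1$ to the top of $Z_2$.

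Let $\chi(r,z)$ be a smooth function with values in $[0,1]$, equal to $1$ near $(2,0)$ and supported in $\{|r-2|<1/4,\ |z|<\epsilon\}$. For $\nu\in\{0,1\}$, define a vector field on $Z_1$ by
$$X_\nu=\Big(1-\chi+\chi\cdot\big(z^2+(1-\nu)(r-2)^2\big)\Big)\partial_z-\nu\chi\cdot(r-2)\,\partial_r-\chi\,\partial_\theta .$$
On $Z_2$, let $X_\nu$ be the negative of the image of this field under $(r,\theta,z)\mapsto(r,\theta,-z)$. Elsewhere, let $X_\nu$ be vertical. Put $O_i=\{r=2,\ z=0\}\subset Z_i$.

\begin{lem}\label{wilson}
The flow $X_\nu$ is positively transverse to the plaques, and its only closed orbits are $O_1$ and $O_2$. An orbit entering the bottom of $W$ over $x\in A$ either stays in $Z_1$ forever or leaves the top of $W$ over $x$. Moreover:
\begin{enumerate}
\item if $\nu=1$, every orbit entering with $r$ sufficiently close to $2$ stays in $Z_1$;
\item if $\nu=0$, then $r$ is constant on orbits, and an entering orbit stays in $Z_1$ exactly when $r=2$.
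\end{enumerate}
\end{lem}

\begin{proof}
On $Z_1$ we have
$$d(z-\theta)(X_\nu)=1+\chi\cdot\big(z^2+(1-\nu)(r-2)^2\big)\geq1.$$
By symmetry, $d(z+\theta)(X_\nu)\ge1$ on $Z_2$. This proves transversality. The same symmetry shows that the passage through $Z_2$ undoes the passage through $Z_1$.

The $\partial_z$ component is nonnegative. For $\nu=0$ it vanishes only on $O_1\cup O_2$, which gives (2) and the claim about closed orbits. For $\nu=1$ it vanishes only where $\chi=1$ and $z=0$. There $r$ moves strictly monotonically unless $r=2$, so again there are no other closed orbits. Finally, $|r-2|$ is nonincreasing in $Z_1$, and an orbit with $|r-2|$ small can not cross the forward invariant annulus in $\{z=0\}$ around $O_1$. This gives (1).
\end{proof}

\subsection{Self-Insertion}
We now break the two orbits $O_i$. The dynamical argument is Kuperberg's \cite{Kup} (see also \cite{Ghy}). The new point is that the insertions can be made to preserve the foliation.

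\begin{prop}\label{kuperberg}
Given a frame for $Y$ and finitely many points $x_1,\dots,x_m$ in the interior of $P$, there is a transverse flow $Y'$, equal to $Y$ outside the frame, with the following property. Every closed orbit of $Y'$ agrees outside the frame with a closed orbit of $Y$ that contains none of the segments $\{x_j\}\times I$.
\end{prop}

\begin{proof}
\textit{Step 1: the insertions.}
Choose distinct $\theta_1,\theta_2,\varphi_1,\varphi_2\in(2\epsilon,1-2\epsilon)$, with the $\theta_i$ ordered like the $b_i$ and the $\varphi_i$ ordered like the $c_i$. For small $\eta>0$, put $u_i=(\theta-\theta_i)/\eta$ and define the \textit{tongues}
$$\Theta_i=\{r-u_i^2\ge 3/2\}\subset[1,3]\times[0,1].$$
Let $\beta\colon[3/2,3]\to[1,3)$ be smooth with $\beta'>0$, $\beta(3/2)=1$, and $\beta(w)\le w$, with equality only at $w=2$. Define an orientation-preserving embedding of $\Theta_i$ by
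$$j_i(r,\theta)=\big(\beta(r-u_i^2),\ \theta-\theta_i+\varphi_i\big).$$
It satisfies the \textit{radius inequality}: $r(j_i(x))\le r(x)$, with equality only at $x=(2,\theta_i)$.

Take $\hat P=P\cup\Theta_1\cup\Theta_2$. Since $P$ is a disc, we may choose its coordinates so that $b_i=\{r-u_i^2=3/2\}$, the map $j_i$ continues the gluing of $b_i$ to $c_i$ across $b_i$, and each $x_j$ lies on $\{r=2\}$.

Choose the zones so that $H_1(J_1)$ and $H_2(J_2)$ are very short intervals centered at $1-\varphi_1$ and $\varphi_2$. Let $y_i\in J_i$ correspond to the center. The plaque at height $y_i$ then meets $O_i$ over $j_i(2,\theta_i)=(2,\varphi_i)$. Define
$$\sigma_i\colon\Theta_i\times I\to N$$
by sending $(x,y)$ to the point at height $\gamma_i(y)$ on the $X_0$-orbit through $(j_i(x),y_i)$.

The coordinate $H_i$ increases at rate at least $1$ along $X_0$. So if $\eta$ and $H_i(J_i)$ are small enough, $\sigma_i$ is an embedding into $Z_i$, with image close to $\{\theta=\varphi_i\}$ and disjoint from both tongues. It sends plaques into plaques and vertical segments into orbits of $X_0$. Near $r=1$ the flow $X_0$ is vertical, so $\sigma_i$ continues the gluing of $b_i\times I$ to $c_i\times J_i$.

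Define $Y'$ on the frame to be $X_0$ outside the images of the $\sigma_i$. On the image of $\sigma_i$, let it be the push-forward of the restriction of $X_0$ to $\Theta_i\times I$. These definitions fit together. Indeed, $X_0$ is vertical near every face of $\Theta_i\times I$ except $b_i\times I$, and across that face it continues into the finger. Extend by $Y$ outside the frame. Since $\sigma_i$ preserves the co-oriented plaques, Lemma \ref{wilson} shows that $Y'$ is transverse to $\F$.

\textit{Step 2: passages through the plug.}
For $x\in A$, write $x^-$ and $x^+$ for the bottom and top points of $W$ over $x$. Inside $W$, an orbit of $Y'$ is described by segments of $X_0$-orbits separated by two kinds of jump. For $x\in\Theta_i$, a \textit{push} jumps from $\sigma_i(x^-)$ to $x^-$, and a \textit{pop} jumps from $x^+$ to $\sigma_i(x^+)$.

Suppose a push at $x$ is immediately followed by a pop. The segment between them is an $X_0$-orbit from $x^-$ to the top of $W$. By Lemma \ref{wilson}, it ends at $x^+$ and $r(x)\neq2$. The orbit therefore resumes at $\sigma_i(x^+)$, on the $X_0$-orbit which it left. We may \textit{cancel} this pair of jumps, replacing it by the $X_0$-segment from $\sigma_i(x^-)$ to $\sigma_i(x^+)$. The same reasoning applies to pairs which become adjacent after earlier cancellations.

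Consider an orbit that enters $W$ from outside at $x^-$, where $x\notin\Theta_1\cup\Theta_2$, and later exits. Cancel pairs as they occur. After the last uncancelled push, or after the entry if there is none, the orbit follows a single $X_0$-orbit. This can reach the top only over the point where it began. So no pop is left uncancelled, and at the moment of exit no push is left uncancelled either. Thus the orbit exits at $x^+$, and $r(x)\ne2$.

Suppose a closed orbit of $Y'$ leaves $W$. Replacing each of its passages by the vertical segment from $x^-$ to $x^+$ gives a closed orbit of $Y$. This orbit never enters $W$ with $r=2$, so it contains none of the segments $\{x_j\}\times I$.

\textit{Step 3: no closed orbit stays in the plug.}
Suppose one does. Cancel pairs cyclically until the remaining jumps, if any, are all of one kind.

If no jumps remain, we have obtained a closed orbit of $X_0$, hence some $O_i$. This orbit passes through $\sigma_i((2,\theta_i)^-)$, so a push at $(2,\theta_i)$ was cancelled. That is impossible, since a cancelled push has $r\neq2$.

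If only pushes remain, then $r$ is nondecreasing by the radius inequality, and so it is constant. Every push then jumps from some $O_i$ to $(2,\theta_i)^-$. But the $X_0$-orbit of $(2,\theta_i)^-$ never reaches $O_1\cup O_2$, so there can be no next push.

If only pops remain, then $r$ is nonincreasing, hence constant, and every pop lands on some $O_i$. But $O_i$ never reaches the top of $W$, so there can be no next pop. Each case gives a contradiction.
\end{proof}

\subsection{Proof of Main Theorems}
Combining the two plugs removes all closed orbits through a given disc.

\begin{prop}\label{onedisc}
Let $Y$, $D\subset L$, and $\Sigma$ be as in Proposition \ref{frames}. If every closed orbit of $Y$ meets $D\cup\Sigma$, then there is a transverse flow all of whose closed orbits meet $\Sigma$.
\end{prop}

\begin{proof}
Take the frame given by Proposition \ref{frames}. Use $\hat P=P$, with coordinates in which $D'$ lies very close to $\{r=2\}$, and replace $Y$ by $X_1$ inside the frame. By Lemma \ref{wilson}, the result is a transverse flow $Y_1$. Each of its closed orbits, other than $O_1$ and $O_2$, agrees outside the frame with a closed orbit of $Y$ that misses $D$. All such orbits meet $\Sigma$.

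Some plaque $P\times\{y\}$ lies in $L$, and hence so do the plaques at heights $\gamma_i(y)\in J_i$. The orbit $O_i$ crosses every height in $J_i$, so it meets $L\setminus\Sigma$. Choose a disc in $L\setminus\Sigma$ meeting both $O_1$ and $O_2$. Apply Proposition \ref{frames} to this disc and the flow $Y_1$. In the resulting frame, each $O_i$ contains a segment $\{x_i\}\times I$. Now apply Proposition \ref{kuperberg} to $x_1$ and $x_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resilient}]
The set of points whose orbit meets the interior of a given disc in a leaf is open. By compactness, there are finitely many discs $D_1,\dots,D_n$ in resilient leaves whose union meets every orbit. Each disc can be pushed along the flow to infinitely many nearby plaques of its own leaf, so we may assume that the discs are pairwise disjoint.

Apply Proposition \ref{onedisc} successively for $j=1,\dots,n$, with $D=D_j$ and $\Sigma=D_{j+1}\cup\dots\cup D_n$. At the last step $\Sigma$ is empty, so the final flow has no closed orbits.
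\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Suppose $\F$ has holonomy. The fundamental group of a leaf is generated by loops freely homotopic to simple closed curves, so some simple closed curve has nontrivial holonomy. Lemma \ref{findresilient}, with $X$ the whole transversal, gives a resilient leaf. This leaf is dense, so it meets every orbit of every transverse flow. Theorem \ref{resilient} now applies.

Suppose $\F$ has no holonomy. Here the argument is that of Schwartzman \cite{Schwa}. By Theorem \ref{sacksteder} there is an invariant measure, which has full support and no atoms. Integrating it gives a continuous function $u\colon\widetilde M\to\R$ with $u(gx)=u(x)+\rho(g)$, for some $\rho\in H^1(M;\R)$.

For any transverse flow $\phi^t$, the function $u\circ\phi^1-u$ is positive and descends to $M$. It remains positive if we perturb $u$ slightly to make $\rho$ rational. Then $\int_0^1u\circ\phi^t\,dt$ is strictly increasing along orbits, and it defines a map from $M$ to a circle. A fiber of this map is a global cross-section. Since $M$ is hyperbolic, the cross-section has negative Euler characteristic. A homeomorphism of a closed surface with nonzero Euler characteristic has a periodic point \cite{Ful}, so $\phi^t$ has a closed orbit.
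\end{proof}

\begin{proof}[Proof of Corollary \ref{fibration}]
Let $S$ be a fiber. Choose a surjection from $\pi_1(S)$ to the free group $\langle f,g\rangle$ which takes a simple closed curve to $f$. Let $f$ and $g$ act on $[0,1]$ by diffeomorphisms, supported in the interior and $C^\infty$ close to the identity. Choose them so that $1/2$ is an attracting fixed point of $f$, and $g(1/2)$ is a different point of its immediate basin.

Replace the fibration on a product region $S\times[0,1]$ by the corresponding foliated bundle. The new foliation is smooth, is close to the fibration, and keeps the fibers outside this region as leaves. The leaf through $1/2$ is resilient, and it meets every orbit of the suspension flow. Hence the foliation is taut, and Theorem \ref{resilient} applies.
\end{proof}

\section{Saddle Bundles}\label{sec:saddle}

In this section we prove Theorem \ref{classification}. Throughout, $M$ is hyperbolic, $\F$ is taut, and $k=0$. An ideal $2p$-gon is a closed disc with $2p$ boundary points removed.

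\begin{defn}\label{def:bundle}
A connected open saturated set $V$ is a \textit{polygon bundle} if its leaves are planes, its leaf space $V/\F$ is a circle, and $\hat V$ is a bundle over the circle whose fiber is an ideal $2p$-gon, for some $p\ge1$. It is a \textit{saddle bundle} if $p\ge2$.
\end{defn}

\subsection{Flows in Polygon Bundles}

\begin{prop}\label{bundleflows}
Let $V$ be a polygon bundle and $Y$ a transverse flow.
\begin{enumerate}
\item If $p\ge2$, then $Y$ has a closed orbit in $V$.
\item If $p=1$, then $Y$ can be modified on a compact subset of $V$ so that $V$ contains no complete orbit.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\colon\widetilde V\to\R$ be the projection to the leaf space of the universal cover, on which $\pi_1(V)=\Z$ acts by translations. Along a transversal ending on a boundary leaf, $u$ tends to a limit in $[-\infty,\infty]$ that depends only on the leaf. The boundary leaves of $\hat V$ are annuli, so this limit is fixed by a nontrivial translation. It is therefore infinite.

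A half orbit that never reaches the boundary must stay in the nucleus and away from the boundary. So it stays in a compact subset of $V$, and $u$ is unbounded along it as well. Hence, for a leaf $Q\subset V$, the first return map $T\colon Q\to Q$ is defined everywhere. It is an orientation-preserving homeomorphism of the plane.

Suppose $p\ge2$. If every orbit ran from the negative boundary to the positive boundary, then $\hat V$ would be a product, and its universal cover would have two boundary components rather than $2p$. So some half orbit stays in a compact subset of $V$, and $T$ has a bounded half orbit. By Brouwer's theorem \cite{Bru}, an orientation-preserving homeomorphism of the plane with a bounded half orbit has a fixed point. This proves (1).

Suppose $p=1$, and let $B_-$ and $B_+$ be the boundary annuli. Let $E_\pm\subset Q$ be the set of points whose orbits reach $B_\pm$. Following the flow exhibits $E_\pm$ as the universal cover of $B_\pm$, with deck group generated by $T$. So there are coordinates $(x,y)\in\R^2$ on each of $E_\pm$ in which $T$ is the translation $T_0(x,y)=(x+1,y)$.

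We may arrange that the two arms correspond to $\{y\ge1\}$ and $\{y\le-1\}$, and that on each arm the two coordinate systems differ by an integer translation. After changing the coordinates on $B_-$ by a Dehn twist, and shifting their lift, they agree on both arms. For large $R$, the sets $\{x\ge R\}\subset E_+$, $\{x\le-R\}\subset E_-$, and $\{|y|\ge1\}$ then form a neighborhood of infinity in $Q$, identified with the complement of a rectangle in $\R^2$. By the Schoenflies theorem this extends to an identification $Q\cong\R^2$, under which $T=T_0$ outside a compact set.

By the Alexander trick, $T$ is isotopic to $T_0$ through a compactly supported isotopy. Insert this isotopy into the flow, in a thin box over a large disc in $Q$. The return map becomes $T_0$, which has no bounded orbit. This proves (2).
\end{proof}

\subsection{Finding Polygon Bundles}
Call a leaf \textit{rich} if it is resilient or has nonabelian fundamental group. Let $U$ be the complement of the closure of the union of the rich leaves. We will show that every closed transversal in $U$ lies in a polygon bundle.

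\begin{lem}\label{richexists}
The foliation $\F$ has a rich leaf.
\end{lem}

\begin{proof}
Suppose not, so that all leaves are planes or annuli and none is resilient. By Lemma \ref{findresilient}, a minimal set satisfies the hypothesis of Theorem \ref{sacksteder}. So it supports an invariant measure, which has no atoms because no leaf is compact.

The lift of this measured lamination to $\widetilde M$ is dual to an $\R$-tree with an isometric action of $\pi_1(M)$. A closed transversal through the lamination has positive translation length. The pointwise stabilizer of an arc preserves a leaf, so it is cyclic. But the fundamental group of a closed hyperbolic three-manifold has no nontrivial isometric action on an $\R$-tree with cyclic arc stabilizers \cite{MS}.
\end{proof}

The next lemma adapts a standard argument for groups of homeomorphisms without crossed elements \cite[Section 2.2]{Nav}.

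\begin{lem}\label{boundaryleaves}
If a connected open saturated set $V$ contains no rich leaf, then every boundary leaf of $\hat V$ is a plane or an annulus.
\end{lem}

\begin{proof}
Otherwise, the fundamental group of some boundary leaf contains a free group $G=\langle f,g\rangle$. Let $[0,\delta]$ be a transversal from this leaf into $V$ on which the holonomy maps $f^{\pm1},g^{\pm1}$ are defined. The \textit{domain} of a word in these letters is the interval of points whose successive images remain in $(0,\delta)$.

No two noncommuting elements of $G$ can fix the same point, since the leaf through it would be rich. In particular, $m(y)=\min\{f^{\pm1}(y),g^{\pm1}(y)\}$ satisfies $m(y)<y$. So every orbit of the pseudogroup accumulates at $0$ and meets the compact interval $[m(\delta/2),\delta/2]$. By Zorn's lemma, there is a minimal nonempty closed invariant set $X\subset(0,\delta)$.

By Lemma \ref{findresilient}, each word either fixes every point of $X$ in its domain or has no fixed point in its domain. Let $G_0$ be the normal subgroup of elements fixing $X$ near $0$. Declaring $v<1$ when $v(y)<y$ near $0$ defines a bi-invariant total order on $G/G_0$.

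This order is Archimedean. Indeed, let $v,w<1$, and fix a small $y\in X$. For large $n$ we have $v^n(y)<w(y)$. Then $w^{-1}v^n$ is defined on $(0,y]$ and moves $y$ down, so $w^{-1}v^n<1$.

By H\"older's theorem, $G/G_0$ is abelian. Thus the noncommuting elements $[f,g]$ and $[f,g^{-1}]$ both fix $X$ near $0$, which is a contradiction.
\end{proof}

\begin{prop}\label{findbundle}
Let $\tau\subset U$ be a closed transversal, and let $V$ be the union of the leaves meeting $\tau$. Then $V$ is a polygon bundle. Two polygon bundles are either equal or disjoint.
\end{prop}

\begin{proof}
By Lemma \ref{richexists}, $\hat V$ has nonempty boundary. By Lemma \ref{boundaryleaves}, its boundary leaves are planes or annuli. Enlarge the nucleus $N_0$ so that every arm is a product over a half-open annulus. Then $N_0$ meets each boundary leaf in a disc or an essential annulus, so every component of $\partial N_0$ is a sphere or a torus.

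The manifold $N_0$ is irreducible and $\pi_1$-injective in $M$, because $\hat V$ is bounded by leaves. It is not a ball, because $\tau$ is essential. So its boundary consists of tori. These are compressible, since $M$ is hyperbolic, and hence $N_0$ is a solid torus. Its boundary meets the boundary leaves in parallel $\pi_1$-injective annuli, which are alternately positive and negative. Therefore $\hat V$ is an ideal $2p$-gon bundle, and $\pi_1(V)=\Z$.

Every leaf of $\widetilde V$ meets a lift of $\tau$. Such a lift is translated by a nontrivial element of $\Z$, and meets each leaf at most once. So no nontrivial element of $\Z$ fixes a leaf, and the leaves of $V$ are planes.

The lifts of $\tau$ project to open lines covering the leaf space of $\widetilde V$, all translated by one nontrivial element. Two of these lines intersect in a connected invariant set, so they coincide if they meet. By connectedness the leaf space is a single line, and $V/\F$ is a circle.

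Finally, if two distinct polygon bundles met, one would contain a boundary leaf of the other. This is impossible, as boundary leaves are annuli and interior leaves are planes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
A saddle bundle forces a closed orbit by Proposition \ref{bundleflows}(1). Blowing up a plane inserts a product family of planes, so every blow-up of $\F$ again contains a saddle bundle. This proves the first statement.

Now suppose $\F$ has no saddle bundle, and let $Y$ be a transverse flow. Cover $M$ by the interiors of finitely many boxes. A saturated set containing a complete orbit contains one of these boxes. Since polygon bundles are disjoint, only finitely many contain complete orbits of $Y$. Modify $Y$ in each of these using Proposition \ref{bundleflows}(2). Then no polygon bundle contains a complete orbit.

We claim that every orbit now meets a rich leaf. An orbit that meets the closure of the rich leaves also meets a rich leaf, by transversality. So the orbits that miss the rich leaves form a compact invariant subset of $U$. If this set is nonempty, it contains an orbit that is recurrent in both directions. Arbitrarily long segments of this orbit can be closed up, inside a fixed small box, to closed transversals in $U$. By Proposition \ref{findbundle}, these all lie in one polygon bundle. That bundle contains the whole orbit, which is a contradiction.

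By compactness, finitely many rich leaves meet every orbit. Let $L$ be one of them with nonabelian fundamental group. There is a surjection $\pi_1(L)\to\langle f,g\rangle$ taking a simple closed curve to $f$. Let $f$ act on $[0,1]$ by attracting all of $(0,1)$ to $1/2$, and let $g$ move $1/2$. Blow up $L$ along the flow using this action. The new leaf through $1/2$ is resilient, and it meets every orbit that met $L$.

Do this for each such $L$. The remaining chosen leaves were resilient and stay so. Every orbit now meets a resilient leaf, and Theorem \ref{resilient} completes the proof.
\end{proof}

\section{Sharpness of Main Theorems}\label{sec:sharp}

One might hope to replace minimality in Theorem \ref{minimal} by the absence of invariant transverse measures. This is not possible.

\begin{prop}
There are closed hyperbolic rational homology spheres with taut foliations that force closed orbits.
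\end{prop}

\begin{proof}
Let $M$ be the $m/n$ surgery on the figure-eight knot, where $m$ and $n$ are coprime and $n\ge2$. This is a hyperbolic rational homology sphere. The suspension flow of the monodromy extends to a pseudo-Anosov flow on $M$ with one singular orbit, which has $2n$ prongs. Splitting its stable foliation along the singular leaf gives a co-orientable lamination whose complement is an ideal $2n$-gon bundle. Filling this region with monkey saddles gives a taut foliation \cite[Chapter 4]{Cal07}. The filled region is a saddle bundle, so Theorem \ref{classification} applies.
\end{proof}

These foliations have no invariant measure, because a taut foliation with an invariant measure has $b_1(M)>0$.

\begin{rem}
The blow-up in Theorem \ref{classification} is also necessary. A fibration of a hyperbolic three-manifold contains no saddle bundle, yet it forces closed orbits. The proof of Corollary \ref{fibration} shows that blowing up a single fiber is enough to remove them all.
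\end{rem}

\begin{thebibliography}{LMT24}

\bibitem[Bro26]{Bro} I. Broudy, \textit{Simultaneous laminations}, arXiv:2607.13676.

\bibitem[Bro12]{Bru} L. E. J. Brouwer, \textit{Beweis des ebenen Translationssatzes}, Math. Ann. 72 (1912), 37--54.

\bibitem[BR26]{BR} E. Buckminster and A. Rosevear, \textit{Foliations forcing closed orbits}, arXiv:2610.10558.

\bibitem[Cal06]{Cal06} D. Calegari, \textit{Promoting essential laminations}, Invent. Math. 166 (2006), 583--643.

\bibitem[Cal07]{Cal07} D. Calegari, \textit{Foliations and the geometry of 3-manifolds}, Oxford University Press, 2007.

\bibitem[CD03]{CD} D. Calegari and N. Dunfield, \textit{Laminations and groups of homeomorphisms of the circle}, Invent. Math. 152 (2003), 149--204.

\bibitem[Dip78]{Dip} P. Dippolito, \textit{Codimension one foliations of closed manifolds}, Ann. of Math. 107 (1978), 403--453.

\bibitem[Ful53]{Ful} F. B. Fuller, \textit{The existence of periodic points}, Ann. of Math. 57 (1953), 229--230.

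\bibitem[Ghy95]{Ghy} \'E. Ghys, \textit{Construction de champs de vecteurs sans orbite p\'eriodique (d'apr\`es Krystyna Kuperberg)}, Ast\'erisque 227 (1995), 283--307.

\bibitem[HH83]{HH} G. Hector and U. Hirsch, \textit{Introduction to the geometry of foliations, Part B}, Vieweg, 1983.

\bibitem[Kup94]{Kup} K. Kuperberg, \textit{A smooth counterexample to the Seifert conjecture}, Ann. of Math. 140 (1994), 723--732.

\bibitem[LMT24]{LMT} M. Landry, Y. Minsky, and S. Taylor, \textit{Simultaneous universal circles}, arXiv:2412.06986.

\bibitem[MS88]{MS} J. Morgan and P. Shalen, \textit{Degenerations of hyperbolic structures, III}, Ann. of Math. 127 (1988), 457--519.

\bibitem[Nav11]{Nav} A. Navas, \textit{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

\bibitem[Sac65]{Sac} R. Sacksteder, \textit{Foliations and pseudogroups}, Amer. J. Math. 87 (1965), 79--102.

\bibitem[Sch57]{Schwa} S. Schwartzman, \textit{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

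\bibitem[Sch74]{Schwe} P. Schweitzer, \textit{Counterexamples to the Seifert conjecture and opening closed leaves of foliations}, Ann. of Math. 100 (1974), 386--400.

\bibitem[Wil66]{Wil} F. W. Wilson, \textit{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\bibitem[Zun24]{Zun} J. Zung, \textit{Reeb flows transverse to foliations}, Geom. Topol. 28 (2024).

\end{thebibliography}
\end{document}
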